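\documentclass{article}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newcommand{\op}{\operatorname}
\newcommand{\Hb}{\op{H}^{\bullet}}
\newcommand{\Inv}{\op{Inv}^{\bullet}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hg}{\mathscr{H}_g}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{A short computation of the cohomological invariants of hyperelliptic curves of even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pirisi's theorem describing the mod $p$ cohomological invariants of the stack $\Hg$ of smooth hyperelliptic curves of even genus. The proof takes place in the affine space of binary forms, uses no equivariant intersection theory, and works over every field of characteristic different from $2$ and $p$.
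\end{abstract}

\section{Introduction}

\begin{notation}
Throughout, $p$ is a prime and $k_0$ is an arbitrary field of characteristic different from $2$ and $p$. A variety is an integral separated $k_0$-scheme of finite type. For a field $K/k_0$ we put $\Hb(K)=\bigoplus_i \op{H}^i(K,\mu_p^{\otimes i})$, and $\{a\}\in \op{H}^1(K)$ is the class of $a\in K^*$.
\end{notation}

A cohomological invariant attaches a Galois cohomology class to each object of a given kind defined over a field. The classical theory \cite{GMS} deals with torsors under an algebraic group, and Pirisi \cite{PirStacks} extended it to smooth algebraic stacks.

An invariant $\alpha$ of a stack $\mathscr{M}$ assigns to each isomorphism class $\xi\in\mathscr{M}(K)$ an element $\alpha(\xi)\in\Hb(K)$, naturally in the field $K/k_0$. It is required to be continuous: if $\xi$ is an object over a Henselian discrete valuation $k_0$-algebra $R$, with residue field $\kappa$ and fraction field $K$, then the map $\Hb(\kappa)\simeq\Hb_{\text{\'et}}(R)\to\Hb(K)$ sends $\alpha(\xi_\kappa)$ to $\alpha(\xi_K)$. The invariants form a graded $\Hb(k_0)$-algebra $\Inv(\mathscr{M})$. Those coming from $\Hb(k_0)$ are called constant, or trivial. We give a new proof of the following result.

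\begin{thm}\label{main}
Let $g\geq 2$ be even, and let $\Hg$ be the stack of smooth hyperelliptic curves of genus $g$ over $k_0$.
\begin{itemize}
\item If $p=2$, then $\Inv(\Hg)$ is a free graded $\Hb(k_0)$-module, with a basis $1,\alpha_1,\ldots,\alpha_{g+2}$ such that $\deg\alpha_i=i$.
\item If $p$ is odd and does not divide $2g+1$, then $\Inv(\Hg)=\Hb(k_0)$. If $p$ divides $2g+1$, then $\Inv(\Hg)$ is a free $\Hb(k_0)$-module on $1$ and one invariant of degree one.
\end{itemize}
\end{thm}

When $k_0$ is algebraically closed, so that $\Hb(k_0)=\mathbb{F}_p$, and its characteristic is not $3$, this is the main theorem of Pirisi's paper \cite{PirEven}. The extension to all base fields was completed by Di Lorenzo and Pirisi \cite{DLP}, who later allowed more general coefficients \cite{DLPBrauer}.

These proofs start from the presentation $\Hg=[X_n/\GL_2]$ of Arsie and Vistoli \cite{AV}, where $n=2g+2$ and $X_n$ is the space of binary forms of degree $n$ with distinct roots. They pass to the projective space $\mathbb{P}^n$ and use $\GL_2$-equivariant Chow groups with coefficients. Two problems then arise. The first is to control the pushforward from the discriminant to the nonzero group $A^1_{\GL_2}(\mathbb{P}^n)$. In \cite{PirEven} this is done by computing an equivariant class, and in \cite{DLP} by means of Serre's determination of the invariants of the symmetric group. The second is to climb back to $\Hg$ along a $\mathbb{G}_m$-torsor. In \cite{PirEven} this takes a theory of Chern classes with coefficients and a second induction, and in \cite{DLP} a separate construction of the invariant of degree $g+2$.

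We avoid both problems by staying in affine space and forgetting the group. The pushforward now lands in $A^1(\A^{n+1})=0$, and there is no torsor to climb. For $p=2$ we obtain exact sequences
\[
0\to\Hb(k_0)\to\Inv(X_n)\to\op{Inv}^{\bullet-1}(X_{n-2})\to 0 ,
\]
which produce all the generators, including the last one, starting from $X_0=\mathbb{G}_m$. The group is put back by one observation: modulo $2$, \emph{every} invariant of $X_n$ is constant on $\GL_2$-orbits. Indeed, an orbit lies in a family of norms of linear forms; this family is parametrized by an affine space, on which the discriminant becomes a square up to a constant.

Several ingredients come from earlier work. The parametrization $(\ell,h)\mapsto\ell^2h$ of the discriminant is used by Vistoli \cite{Vis}. The induction from $n-2$ to $n$, and the map of degree two that separates $p=2$ from the odd primes, are Pirisi's \cite[3.3, 3.4, 4.4]{PirEven}; we prove the affine version that we need from scratch. Showing that a class is constant by killing its residue along a discriminant in affine space is Serre's method for \'etale algebras \cite[\S 24]{GMS}, and the \'etale algebra of a binary form is the main tool of \cite{DLP}. What is new, to our knowledge, is the affine recursion together with the automatic invariance. No result of \cite{PirEven}, \cite{DLP} or \cite{DLPBrauer} is used, nor any knowledge of the invariants of symmetric or orthogonal groups.

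Like the original proof, ours determines only the module structure. The products are computed in \cite{DLP}.

\section*{Description of content}

Section 2 recalls the general facts on residues that we use and draws two consequences for hypersurfaces in affine space. Section 3 describes the presentation of $\Hg$ and the geometry of the discriminant. Section 4 proves Theorem \ref{main}, for all base fields at once.

\section{Chow groups with coefficients}

A discrete valuation $v$ on a field $K/k_0$, trivial on $k_0$, has a residue map $\partial_v:\Hb(K)\to\op{H}^{\bullet-1}(\kappa(v))$. It is $\Hb(k_0)$-linear up to sign, and $\partial_v(\{a\}\mu)=v(a)\mu$ for $\mu\in\Hb(k_0)$.

For a variety $Y$, Rost \cite{Rost} defines a complex with terms
\[
C^i(Y)=\bigoplus_{y\in Y^{(i)}}\Hb(k_0(y)),
\]
where $Y^{(i)}$ is the set of points of codimension $i$. Its cohomology groups are written $A^i(Y)$. If $Y$ is smooth, the first differential $d$ is the sum of the residues along the prime divisors, so $A^0(Y)\subset\Hb(k_0(Y))$ is the group of classes unramified on $Y$. We use the following standard facts.

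\begin{enumerate}
\item[(a)] \emph{Ramification} \cite[R3a]{Rost}. If a valuation $w$ extends $v$ with ramification index $e$, then $\partial_w\circ\op{res}=e\cdot\op{res}\circ\,\partial_v$.

\item[(b)] \emph{Pushforward} \cite[3.4, 4.6, R2d]{Rost}. A proper morphism $\nu$ induces a map $\nu_*$ commuting with the differentials. It sends the summand of $y$ to that of $\nu(y)$, by corestriction if $k_0(y)/k_0(\nu(y))$ is finite and by zero otherwise. For a finite extension, $\op{cor}\circ\op{res}$ is multiplication by the degree.

\item[(c)] \emph{Localization} \cite[p.~356]{Rost}. If $Z$ is a prime divisor in a smooth variety $Y$, the residue along $Z$ fits in an exact sequence
\[
0\to A^0(Y)\to A^0(Y\smallsetminus Z)\xrightarrow{\partial}A^0(Z)\to A^1(Y).
\]

\item[(d)] \emph{Homotopy invariance} \cite[8.6]{Rost}. The pullback $A^i(Y)\to A^i(Y\times\A^m)$ is an isomorphism. In particular $A^0(\A^m)=\Hb(k_0)$ and $A^1(\A^m)=0$.

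\item[(e)] \emph{Generic value} \cite[4.9]{PirStacks}. If $Y$ is a smooth variety, evaluation at the generic point is an isomorphism $\Inv(Y)\simeq A^0(Y)$.
\end{enumerate}

By (d), restriction to a purely transcendental extension is injective, and we treat it as an inclusion. For a finite purely inseparable extension, restriction is bijective and the degree is prime to $p$, so corestriction is bijective too.

\begin{lem}\label{affine}
Let $Z\subset\A^m$ be the hypersurface defined by an irreducible polynomial $F$.
\begin{enumerate}
\item[(i)] There is an exact sequence
\[
0\to\Hb(k_0)\to\Inv(\A^m\smallsetminus Z)\xrightarrow{\partial}A^0(Z)\to0 .
\]
\item[(ii)] Let $p=2$, and let $\phi:\A^l\to\A^m$ be dominant. Suppose that each irreducible component of $\phi^{-1}(Z)$ dominates $Z$, and that $F\circ\phi$ vanishes to even order along it. Then $\phi^*\alpha$ is constant for every $\alpha\in\Inv(\A^m\smallsetminus Z)$.
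\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the combination of (c), (d) and (e). In (ii), the generic value of $\phi^*\alpha$ is the restriction of the generic value of $\alpha$. It is unramified outside $\phi^{-1}(Z)$ by (e). The valuation of a component of $\phi^{-1}(Z)$ extends that of $Z$ with even ramification index, so the residue there vanishes by (a). Hence the generic value lies in $A^0(\A^l)=\Hb(k_0)$, and $\phi^*\alpha$ is constant by (e).
\end{proof}

\section{Preliminaries}

From now on $n\geq0$ is even. Let $V_n\simeq\A^{n+1}$ be the space of forms of degree $n$ in $x,y$. Let $X_n\subset V_n$ be the open set of nonzero forms with distinct roots, and let $\Delta_n$ be its reduced complement. Thus $X_0=\mathbb{G}_m$ and $\Delta_0=\{0\}$.

\begin{thm}[{\cite[Cor.~4.7]{AV}}]\label{pres}
For even $g\geq2$ we have $\Hg\simeq[X_{2g+2}/\GL_2]$, where $B\in\GL_2$ acts by $B\cdot f=\det(B)^g\,(f\circ B^{-1})$.
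\end{thm}

\begin{cor}\label{descent}
The invariants of $\Hg$ are the elements $\alpha\in\Inv(X_{2g+2})$ such that $\alpha(B\cdot f)=\alpha(f)$ for all fields $K/k_0$, all $f\in X_{2g+2}(K)$ and all $B\in\GL_2(K)$.
\end{cor}

\begin{proof}
A $\GL_2$-torsor over a local ring is trivial. So the isomorphism classes in $\Hg(K)$ are the $\GL_2(K)$-orbits in $X_{2g+2}(K)$. For the same reason every object over a discrete valuation ring lifts to $X_{2g+2}$, so the two continuity conditions agree.
\end{proof}

\begin{defin}\label{bundle}
For $n\geq2$, let $Y_n\subset\mathbb{P}^1\times V_n$ be the variety of pairs $([\ell],f)$, where $\ell$ is a nonzero linear form and $\ell^2$ divides $f$. It is a vector bundle over $\mathbb{P}^1$, covered by two charts $\A^1\times V_{n-2}$ with coordinates $(r,h)$ and $(\tilde r,\tilde h)$:
\[
f=(x-ry)^2h=(\tilde rx-y)^2\tilde h,\qquad \tilde r=1/r,\quad \tilde h=r^2h .
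\]
We denote by $\nu:Y_n\to\Delta_n$ the projection, and by $D\subset Y_n$ the divisor given by $\A^1\times\Delta_{n-2}$ in both charts.
\end{defin}

The map $\nu$ is proper and surjective. Hence every $\Delta_n$ is irreducible, and so is $D$. For $n\geq2$ the hypersurface $\Delta_n$ is the zero set of the discriminant $\delta$, given on products of linear forms by
\begin{equation}\label{disc}
\delta(\ell_1\cdots\ell_n)=\prod_{i<j}\det(\ell_i,\ell_j)^2 .
\end{equation}
Thus $\delta$ is, up to a constant, a power of an irreducible polynomial. For general $h$, the function $t\mapsto\delta((x^2-ty^2)h)$ is $4t$ times a function that does not vanish at $t=0$. So $\delta$ itself is irreducible.

For a form $h$ we write $k_0(h)$ for the field generated by its coefficients.

\begin{prop}\label{geom}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] The map $\nu$ is birational, so that $k_0(\Delta_n)=k_0(r,h)$.
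\item[(ii)] A point $w\in Y_n\smallsetminus D$ is the only point of $Y_n$ over $\nu(w)$, and the extension $k_0(w)/k_0(\nu(w))$ is finite and purely inseparable.
\item[(iii)] If $n=2$, then $\nu$ contracts the curve $D$ to a point. If $n\geq4$, write the generic form of $\Delta_{n-2}$ as $(x-sy)^2u$, with $u$ generic in $V_{n-4}$. Then $k_0(D)/k_0(\nu(D))$ is the quadratic extension $k_0(r,s,u)/k_0(r+s,rs,u)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) At the generic point of $Y_n$, the monic greatest common divisor of $f(x,1)$ and its derivative is $x-r$, because the characteristic is not $2$. So $r$, and then $h$, are defined over $k_0(f)$.

(ii) If $h$ is nonzero with distinct roots, then $\ell$ is the only repeated linear factor of $\ell^2h$, up to a scalar. So the geometric fibre of $\nu$ over $\nu(w)$ has exactly one point.

(iii) For $n=2$ the divisor $D$ is the zero section. For $n\geq4$, at the generic point of $D$ we have $f=(x-ry)^2(x-sy)^2u$. The greatest common divisor is now $(x-r)(x-s)$, which gives $k_0(f)=k_0(r+s,rs,u)$.
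\end{proof}

\section{The invariants of $\Hg$, $g$ even}

We first show that modulo $2$ the group imposes no condition.

\begin{lem}\label{auto}
Let $p=2$, $\alpha\in\Inv(X_n)$ and $f\in X_n(K)$. Then
\[
\alpha(t^2f)=\alpha(f)=\alpha(f\circ B)\qquad\text{for all }t\in K^*,\ B\in\GL_2(K).
\]
\end{lem}

\begin{proof}
Extending the base field, we may assume $K=k_0$. The first equality follows from Lemma \ref{affine}(ii), applied to the invariant $t\mapsto\alpha(tf)$ of $\A^1\smallsetminus\{0\}$ and to the map $t\mapsto t^2$.

For the second we may assume $n\geq2$. Up to a constant, each irreducible factor of $f$ is either $y$ or the norm of $x-\theta y$ from a separable extension $K(\theta)$. Hence $f=c\op{N}_{E/K}(\ell_0)$, where $c\in K^*$, $E$ is an \'etale $K$-algebra of degree $n$, and $\ell_0$ is a linear form with coefficients in $E$. The linear forms with coefficients in $E$ make up an affine space $\A^{2n}$ over $K$. Consider
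\[
\phi:\A^{2n}\to V_n,\qquad \ell\mapsto c\op{N}_{E/K}(\ell).
\]
Over a separable closure of $K$ this is the dominant map $(\ell_1,\ldots,\ell_n)\mapsto c\,\ell_1\cdots\ell_n$. By \eqref{disc}, the divisor of $\delta\circ\phi$ is there twice the sum of the irreducible quadrics $\det(\ell_i,\ell_j)=0$, and each of them maps onto $\Delta_n$. Dominance and orders of vanishing can be checked after a separable extension, so Lemma \ref{affine}(ii) shows that $\phi^*\alpha$ is constant. Since $f=\phi(\ell_0)$ and $f\circ B=\phi(\ell_0\circ B)$, we are done.
\end{proof}

Next we compute $A^0(\Delta_n)$. By Proposition \ref{geom}(i) it is a subgroup of $\Hb(k_0(r,h))$. We regard $\Inv(X_{n-2})$ as a subgroup of the same group, through $\beta\mapsto\beta(h)$.

\begin{prop}\label{step}
For $n\geq2$ we have $A^0(\Delta_n)\subset\Inv(X_{n-2})$. If $p=2$, equality holds. If $p$ is odd and $n\geq4$, then $A^0(\Delta_n)\subset\Hb(k_0)$.
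\end{prop}

\begin{proof}
Let $\gamma\in\Hb(k_0(r,h))$. By (b), its differential on $\Delta_n$ is the pushforward of its differential on the smooth variety $Y_n$. Let $w\notin D$ be a point of codimension one of $Y_n$. By Proposition \ref{geom}(ii), the component of this pushforward at $\nu(w)$ is $\op{cor}(\partial_w\gamma)$, and it vanishes if and only if $\partial_w\gamma$ does. The only other contribution comes from $D$. Therefore
\begin{equation}\label{crit}
\gamma\in A^0(\Delta_n)\iff \gamma\in A^0(Y_n\smallsetminus D)\ \text{ and }\ \nu_*\partial_D\gamma=0 .
\end{equation}
Restricting to the first chart and using (d) and (e), we get the first assertion:
\[
A^0(\Delta_n)\subset A^0(\A^1\times X_{n-2})=\Inv(X_{n-2}).
\]

Now let $\gamma=\beta(h)$ with $\beta\in\Inv(X_{n-2})$, and let us compute $\nu_*\partial_D\gamma$. If $n=2$ it is zero, since $D$ is contracted. If $n\geq4$, let $\varepsilon\in A^0(\Delta_{n-2})$ be the residue of $\beta$. By the first assertion for $n-2$ we have
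\[
\varepsilon\in\Inv(X_{n-4})\subset\Hb(k_0(u)).
\]
Both fields in Proposition \ref{geom}(iii) are purely transcendental over $k_0(u)$, so we may view $\varepsilon$ in the cohomology of either. The valuation of $D$ extends that of $\Delta_{n-2}$ with ramification index one. Hence (a) and (b) give
\begin{equation}\label{two}
\partial_D\gamma=\varepsilon,\qquad \nu_*\partial_D\gamma=2\varepsilon .
\end{equation}

Suppose $p=2$. Then $\nu_*\partial_D\gamma=0$ for every $\beta$. Moreover $\gamma=\beta(h)=\beta(r^2h)=\beta(\tilde h)$ by Lemma \ref{auto}, so $\gamma$ is unramified outside $D$ in both charts. By \eqref{crit} it belongs to $A^0(\Delta_n)$.

Suppose that $p$ is odd, $n\geq4$ and $\gamma\in A^0(\Delta_n)$. Then \eqref{crit} and \eqref{two} force $\varepsilon=0$, so $\gamma$ is unramified on all of $Y_n$. In particular it lies in $A^0(\A^1\times V_{n-2})=\Hb(k_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
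For every even $n\geq0$, Lemma \ref{affine}(i) gives an exact sequence
\begin{equation}\label{ses}
0\to\Hb(k_0)\to\Inv(X_n)\xrightarrow{\partial}A^0(\Delta_n)\to0,
\end{equation}
in which $\partial$ lowers degrees by one.

Let $p=2$. The last term of \eqref{ses} is $\Hb(k_0)$ for $n=0$, and it is $\Inv(X_{n-2})$ for $n\geq2$ by Proposition \ref{step}. By induction on $n$ this term is free, the sequence splits, and $\Inv(X_n)$ is a free $\Hb(k_0)$-module on $1$ and one generator in each of the degrees $1,\ldots,n/2+1$. As $g$ is even, $\det(B)^g$ is a square, so Lemma \ref{auto} and Corollary \ref{descent} give $\Inv(\Hg)=\Inv(X_{2g+2})$. Its generators have degrees $0,1,\ldots,g+2$, as claimed.

Let $p$ be odd, and put $n=2g+2$. We have $A^0(\Delta_n)\subset\Hb(k_0)$ by Proposition \ref{step}, and $\partial(\{\delta\}\mu)=\mu$ for $\mu\in\Hb(k_0)$. So by \eqref{ses} the invariants of $X_n$ are the classes $\alpha=\lambda+\{\delta\}\mu$, with uniquely determined $\lambda,\mu\in\Hb(k_0)$. Formula \eqref{disc} gives
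\[
\delta(B\cdot f)=\det(B)^{g(2n-2)-n(n-1)}\,\delta(f)=\det(B)^{-2(2g+1)}\,\delta(f),
\]
and hence
\[
\alpha(B\cdot f)-\alpha(f)=-2(2g+1)\{\det B\}\,\mu .
\]
If $p$ divides $2g+1$ this is always zero, so $1$ and $\{\delta\}$ form a basis of $\Inv(\Hg)$ by Corollary \ref{descent}. Otherwise, take $f$ generic and $B=\op{diag}(t,1)$ over $k_0(X_n)(t)$. The residue of the difference at $t=0$ is $-2(2g+1)\mu$, which vanishes only for $\mu=0$. In this case $\Inv(\Hg)=\Hb(k_0)$.
\end{proof}

\begin{rem}
If $p=2$ and $k_0$ is algebraically closed, there is exactly one nonzero invariant in each degree $0,\ldots,g+2$. Our generators therefore coincide with those of \cite{DLP}. In particular $\alpha_1,\ldots,\alpha_{g+1}$ are the Stiefel--Whitney classes of the trace form of the algebra $E$ in the proof of Lemma \ref{auto}.
\end{rem}

\end{document}
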